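\documentclass[reqno, oneside, 12pt]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Kloosterman sums for Dyson's rank]{Vanishing of the Kloosterman sums for Dyson's rank to every modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sun proved that certain Kloosterman sums in the exact formulae for ranks of partitions modulo $5$ and $7$ vanish, and deduced Dyson's conjectures. We give a necessary and sufficient condition for the vanishing of these sums, for every modulus $u\geq 2$ and every index $n$. When $u$ is prime to $24n-1$, all zeros come from zeros of Rademacher's sums, apart from one family with $u=10$ and one with $u=35$. When $u$ is squarefree and divides $24n-1$, a further zero occurs exactly when a partial sum of Jacobi symbols equals $h(-u)$ or $0$, according to the class of $u$ modulo $4$. All the sums attached to one pair $(u,n)$ vanish only if $u=5$ and $n\equiv 4\Mod 5$. For every prime modulus we also evaluate the sums.
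\end{abstract}

\maketitle

\section{Introduction}

The rank of a partition is its largest part minus its number of parts. Dyson \cite{Dyson} introduced it to explain Ramanujan's congruences
\[p(5n+4)\equiv 0\Mod 5,\qquad p(7n+5)\equiv 0\Mod 7\]
for the partition function. Write $N(m,n)$ for the number of partitions of $n$ with rank $m$, and put
\[A\left(\frac \ell u;n\right):=\sum_{m\in\Z}N(m,n)\,e\left(\frac{m\ell}u\right),\qquad e(z):=e^{2\pi i z}.\]
The best known of Dyson's conjectures say that $A(\frac 15;5n+4)=A(\frac 17;7n+5)=0$. They were proved by Atkin and Swinnerton-Dyer \cite{ASD}.

Bringmann \cite{Bringmann} found an asymptotic series for $A(\frac\ell u;n)$ when $u$ is odd. Sun \cite{SunExact} showed that the series is exact when $u\geq 5$ is prime, and exact formulae for general $u$ are treated in \cite[\S8.2]{JSU}. We study the Kloosterman sums which the cusp $\infty$ contributes to these series. Throughout the paper, $u\geq 2$, $c'\geq 1$, $\ell$ and $n$ are integers with $(\ell,u)=1$, and
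\[c:=uc',\qquad k:=c'\ell,\qquad D:=1-24n.\]
With $s(d,c)$ the Dedekind sum, define
\begin{equation}\label{K def}
K\left(\frac\ell u;n,c\right):=\sum_{\substack{d\Mod c^*\\ ad\equiv 1\Mod c}}\frac{(-1)^k\,e(-\frac{3ak^2}{2c})}{\sin(\frac{\pi a\ell}u)}\,e^{-\pi i s(d,c)}\,e\left(\frac{nd}c\right).
\end{equation}
We often write just $K$. For odd $u$, Bringmann's sum $B_{\ell,u,c}(-n,0)$ is $\sin(\frac{\pi\ell}u)\overline K$. For a prime $u=p\geq 5$, Sun's sum is
\[S_{\infty\infty}^{(\ell)}(0,n,c,\mu_p)=e(-\tfrac18)K(\tfrac\ell p;n,c).\]
The cusp $0$ contributes sums $S_{0\infty}^{(\ell)}$; the ones we need are recalled in \eqref{S0 def}. Sun obtained Dyson's conjectures from the exact formulae by proving that they vanish term by term.

\begin{theorem}[{\cite[Theorem~1.3(i)]{SunVanish}}]\label{Sun theorem}
Let $n\geq 0$, $u=p\in\{5,7\}$, $1\leq\ell\leq p-1$ and $p|D$.
\begin{enumerate}
\item[(a)] If $p=5$, then $S_{\infty\infty}^{(\ell)}(0,n,c,\mu_5)=0$.
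\item[(b)] If $p=7$ and $k\not\equiv\pm1\Mod 7$, then $S_{\infty\infty}^{(\ell)}(0,n,c,\mu_7)=0$.
\item[(c)] If $p=7$ and $k\equiv\pm1\Mod 7$, then
\[e(-\tfrac18)S_{\infty\infty}^{(\ell)}(0,n,c,\mu_7)+2\sqrt7\,S_{0\infty}^{(\ell)}(0,n,c',\mu_7;0)=0.\]
\end{enumerate}
\end{theorem}

The second part of Sun's theorem gives linear relations between the sums with different $\ell$, on other classes of $n$ modulo $5$ and $7$. The proofs tabulate the arguments of the summands and are specific to these two primes.

For Rademacher's sums
\[A_c(n):=\sum_{d\Mod c^*}e^{-\pi i s(d,c)}e\left(\frac{nd}c\right),\]
which occur in the series for $p(n)$, every zero is known. Consider the condition
\begin{equation}\label{L}\tag{L}
\text{some prime $p\geq5$ dividing $c'$ has }\leg Dp=-1,\text{ or has } p|D\text{ and }p^2|c.
\end{equation}
Lehmer's evaluation \cite{Lehmer} (see also \cite{Whiteman}) shows that $A_c(n)=0$ if and only if \eqref{L} holds with $c'=c$. We solve the same problem for \eqref{K def}.

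When $(u,6c')=1$, define $j_0$ by
\begin{equation}\label{j0 def}
24k\,j_0\equiv(6k-1)^2\Mod u,\qquad 0\leq j_0<u.
\end{equation}
For squarefree $u$ prime to $6$, let $h_u$ be the class number $h(-u)$ if $u\equiv3\Mod4$, and let $h_u:=0$ if $u\equiv 1\Mod 4$. Put
\[H_u(y):=\sum_{x=1}^y\leg xu-h_u.\]

\begin{theorem}\label{main}
Let $u\geq2$. If \eqref{L} holds, then $K(\frac\ell u;n,c)=0$. Moreover:
\begin{enumerate}
\item[(i)] Suppose that $(u,D)=1$ and that \eqref{L} fails. Then $K(\frac\ell u;n,c)=0$ if and only if
\begin{align*}
&u=10,\quad k\equiv\pm2\Mod5,\quad (\tfrac D5)=1,\qquad\text{or}\\
&u=35,\quad k\equiv\pm2\Mod5,\quad k\equiv\pm1\Mod7,\quad(\tfrac D5)=(\tfrac D7)=1.
\end{align*}
\item[(ii)] Suppose that $u$ is squarefree, that $u|D$, and that \eqref{L} fails. Then $(u,6c')=1$, and $K(\frac\ell u;n,c)=0$ if and only if $H_u(j_0)=0$.
\item[(iii)] Fix $u$, $\ell$ and $n\geq0$. Then $K(\frac\ell u;n,c)=0$ for every positive multiple $c$ of $u$ if and only if $u=5$ and $n\equiv4\Mod5$.
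\end{enumerate}
\end{theorem}

When $(u,D)=1$, condition \eqref{L} says that $A_{c/u}(n)=0$. For prime $u$, parts (i) and (ii) cover every $\ell$, $n$ and $c$. Theorem~\ref{criterion} below gives a necessary and sufficient condition with no hypothesis at all on $u$, $\ell$, $n$ or $c$. In the composite cases not covered by (i) and (ii), that condition is a finite system of identities between integers.

We can also evaluate the sums. When $(u,6c')=1$, choose $n'$ with
\[u^2(1-24n')\equiv D\Mod{24c'}.\]

\begin{theorem}\label{formulae}
{\rm(a)} If $u|6c'$ and $(u,D)=1$, then
\[K=-\frac12\sqrt{\frac c{12}}\sum_{\substack{x\Mod{24c}\\x^2\equiv D\Mod{24c}}}\leg{12}x\frac{e(\frac x{12c})}{\sin(\frac{\pi\ell x}u)}.\]
{\rm(b)} If $u$ is squarefree, $(u,6c')=1$ and $u|D$, then
\[K=-2i(-1)^\ell\leg{2k}u\sqrt u\,A_{c'}(n')\,H_u(j_0).\]
{\rm(c)} If $u=p$ is a prime not dividing $6c'D$, and $D\overline D\equiv1\Mod p$, then
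\[K=2i(-1)^\ell\leg{3D}p\sqrt p\,A_{c'}(n')\sum_{z\Mod p}\left\{\frac{j_0-6k\overline Dz^2}p\right\}e\left(\frac{\ell z}p\right),\]
where $\{\cdot\}$ is the fractional part.
\end{theorem}

For prime $u$ the only other case is $u|(c',D)$, where \eqref{L} holds and $K=0$. Formula (b) places each statement of Theorem~\ref{Sun theorem} in a family.

\begin{corollary}\label{class numbers}
Let $u=p\geq5$ be prime, $1\leq \ell\leq p-1$ and $p|D$.
\begin{enumerate}
\item[(a)] If $p\equiv1\Mod4$ and $(6k)^4\equiv1\Mod p$, then $S_{\infty\infty}^{(\ell)}(0,n,c,\mu_p)=0$.
\item[(b)] Suppose that $2k\equiv\pm1$ or $18k\equiv\pm1\Mod p$, and that \eqref{L} fails. Then $S_{\infty\infty}^{(\ell)}(0,n,c,\mu_p)=0$ if and only if
\[p\in\{5,7,17,19,41,43,67,89,163\}.\]
\item[(c)] If $p\equiv7\Mod{12}$ and $6k\equiv\pm1\Mod p$, then
\[e(-\tfrac18)S_{\infty\infty}^{(\ell)}(0,n,c,\mu_p)+2h(-p)\sqrt p\,S_{0\infty}^{(\ell)}(0,n,c',\mu_p;0)=0.\]
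\end{enumerate}
\end{corollary}

\begin{remark}
Since $K=0$ under \eqref{L}, the cases $p=5,7$ give Theorem~\ref{Sun theorem}. For $p\|c$, Theorem~\ref{formulae} and \eqref{S0 value} show that every term of the linear relations in \cite[Theorem~1.3(ii)]{SunVanish} is $A_{c'}(n')$ times a number depending only on $\ell$ and on $c',n\Mod p$. We do not reprove those relations, and we do not classify such relations for larger $p$.
\end{remark}

The factorization into local sums which we use goes back to Lehmer \cite{Lehmer}, and Theorem~\ref{formulae}(a) is derived from Selberg's formula for $A_c(n)$ \cite{Whiteman}. Andersen \cite{Andersen} proved formulae of Selberg's type for the two-variable sums \eqref{S def}. The difficulty with \eqref{K def} is that the sine does not factor over the primes dividing $u$. We use Galois conjugation to turn one zero into a system of linear conditions which does have a product structure. We then decide when that system holds, by a positivity argument for (i) and by a translation argument for (iii).

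Section~\ref{Section notations} fixes notation and collects identities. Section~\ref{Section formulae} proves Theorem~\ref{formulae}, part (ii) of Theorem~\ref{main} and Corollary~\ref{class numbers}. Section~\ref{Section criterion} contains the general criterion, from which parts (i) and (iii) are deduced in Sections~\ref{Section (i)} and~\ref{Section (iii)}.

\section{Notations}\label{Section notations}

A sum over $d\Mod c^*$ runs over the reduced classes, and $\overline d$ is the inverse of $d$ to the modulus in question. For odd $q>0$, let $\chi_q:=(\frac\cdot q)$, and let $\ep_q$ be $1$ or $i$ according as $q\equiv1$ or $3\Mod4$. For $M=1-24m$ and $D=1-24n$, define
\begin{equation}\label{S def}
S(M,D;c):=\sum_{d\Mod c^*}e^{-\pi i s(d,c)}e\left(\frac{m\overline d+nd}c\right).
\end{equation}
Thus $A_c(n)=S(1,D;c)$. Put
\[M_j:=(6k-1)^2-24kj=1-24m_j,\qquad m_j:=\tfrac12(k-3k^2)+jk.\]
The class of $m_j$ modulo $c$ depends only on $j\Mod u$. If $\zeta^u=1$ and $\zeta\neq1$, then
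\begin{equation}\label{geometric}
\frac1{\zeta-1}=\sum_{j=0}^{u-1}\frac ju\zeta^j.
\end{equation}
Since $1/\sin(\frac{\pi a\ell}u)=2i\,e(\frac{ak}{2c})/(e(\frac{ak}c)-1)$, it follows that
\begin{equation}\label{K expand}
K=2i(-1)^k\sum_{j=0}^{u-1}\frac ju\,S(M_j,D;c).
\end{equation}
Accordingly, for $v:\Z/u\Z\to\C$ we define
\[\Lambda(v):=\sum_{j=0}^{u-1}\frac ju\,v(j).\]
If $v$ has sum zero, then $\Lambda(v(\cdot+1))-\Lambda(v)=v(0)$. Hence
\begin{equation}\label{shift}
\Lambda(v(\cdot+\delta))-\Lambda(v)=\sum_{j=0}^{\delta-1}v(j)\qquad\text{for }\delta\geq1.
\end{equation}

For $t>0$ prime to $6c$, let $\sigma_t$ be the automorphism of $\Q(e(\frac1{24c}))$ with $e(\frac1{24c})\mapsto e(\frac t{24c})$. For $p^\alpha\|c$, write $c_p:=c/p^\alpha$.

\begin{lemma}\label{S properties}
{\rm(1)} We have $\sigma_tS(M,D;c)=(\frac ct)S(Mt^2,D;c)=(\frac ct)S(M,Dt^2;c)$.

{\rm(2)} If $(u,6c')=1$ and $D':=1-24n'$, then
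\[S(M,D;c)=\ep_u\leg{2c'}uS(M,D';c')\sum_{d\Mod u^*}\chi_u(d)\,e\left(-\frac{\overline{24c'}(M\overline d+Dd)}u\right).\]

{\rm(3)} We have $e^{-\pi i s(d,c)}=\prod_{p^\alpha\|c}\omega_p(d)$, where $\omega_p$ is a function of absolute value $1$ on $(\Z/p^\alpha\Z)^*$. For $p\geq5$ it is a constant multiple of $\chi_p(d)^\alpha\,e(-\overline{24c_p}(d+\overline d)/p^\alpha)$.
\end{lemma}

\begin{proof}
Let $d>0$ be prime to $6c$, and let $ad-bc=1$ with $24|b$. Then $a\equiv d\Mod{24}$. The multiplier of the Dedekind eta function at this matrix is $e(\frac{a+d}{24c}-\frac18)e^{-\pi i s(d,c)}$ \cite[\S74]{Rademacher}. By \cite[Chapter~4, Theorem~2]{Knopp} it also equals $(\frac dc)e(\frac{2cd-3c}{24})$ for odd $c$, and $(\frac cd)e(\frac{3d-3-cd}{24})$ for even $c$. For odd $c$ these two expressions agree, by quadratic reciprocity. So for every $c$,
\begin{equation}\label{Dedekind}
e^{-\pi i s(d,c)}=\leg cd e\left(\frac{(3-c)d}{24}-\frac{a+d}{24c}\right),
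\end{equation}
and therefore
\[S(M,D;c)=\frac{\varphi(c)}{\varphi(24c)}\sum_{d\Mod{24c}^*}\leg cd e\left(\frac{(3-c)d}{24}-\frac{M\overline d+Dd}{24c}\right).\]

For (1), apply $\sigma_t$ and replace $d$ by $\overline td$ or by $td$, using $t^2\equiv1\Mod{24}$.

For (2), write $(\frac cd)=(\frac{c'}d)\chi_u(d)(-1)^{(u-1)(d-1)/4}$ and split the sum by the Chinese Remainder Theorem. The factor modulo $u$ is the sum displayed in (2). In the factor modulo $24c'$, replace $d$ by $\overline ud$. Its summand becomes that of $S(M,D';c')$ multiplied by
\[\leg{c'}u(-1)^{(u-1)(ud-1)/4}e\left(\frac{(u-1)d}8\right)=\ep_u\leg{2c'}u.\]

For (3), reciprocity and the Chinese Remainder Theorem write the right side of \eqref{Dedekind} as a product, over $p|6c$, of functions of $d$ modulo the $p$-part of $24c$. The factors with $p\geq5$ are as stated. The product depends only on $d\Mod c$. Varying $d$ at one prime at a time shows that the same holds for each factor.
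\end{proof}

Let $p$ be an odd prime, and let $\psi$ be $\chi_p$ or the trivial character modulo $p$. Define
\[T_r^\psi(x,y):=\sum_{d\Mod{p^r}^*}\psi(d)\,e\left(\frac{x\overline d+yd}{p^r}\right).\]
This sum is symmetric in $x$ and $y$. For $r\geq2$ we have
\begin{align}
T_r^\psi(x,y)&=0\quad\text{unless $x\equiv yd^2\Mod p$ for some $d$ prime to $p$},\label{T vanish}\\
T_r^\psi(px,py)&=p\,T_{r-1}^\psi(x,y).\label{T descend}
\end{align}
To see \eqref{T vanish}, replace $d$ by $d(1+p^{r-1}z)$ and average over $z\Mod p$. For $r=1$ and $p\nmid y$ we have the classical identities
\begin{align}
T_1^{\chi_p}(x,y)&=\chi_p(y)\ep_p\sqrt p\sum_{z^2\equiv4xy\Mod p}e\left(\frac zp\right),\label{Salie}\\
T_1^{1}(x,y)&=\sum_{z\Mod p}\chi_p(z^2-4xy)\,e\left(\frac zp\right).\label{Kloosterman}
\end{align}
The first is due to Sali\'e \cite{Salie}. The second follows by counting the solutions $d$ of $x\overline d+yd\equiv z$.

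\section{Proof of Theorem~\ref{formulae} and its consequences}\label{Section formulae}

\subsection{Case \texorpdfstring{$u|6c'$}{u divides 6c'}}
Selberg's formula \cite{Whiteman} states that
\[A_c(n)=\frac12\sqrt{\frac c{12}}\sum_{\substack{x\Mod{24c}\\x^2\equiv D\Mod{24c}}}\leg{12}xe\left(\frac x{12c}\right).\]
Choose $t_j>0$ with $t_j\equiv1-6k(2j+1)\Mod{24c}$. Then $(t_j,6c)=1$, $(\frac{12}{t_j})=(-1)^k$, and
\[t_j^2-M_j\equiv144k^2j(j+1)\equiv0\Mod{24c}.\]
By Lemma~\ref{S properties}(1) and $\sigma_t\sqrt{12c}=(\frac{12c}t)\sqrt{12c}$, we get
\[S(M_j,D;c)=\frac{(-1)^k}2\sqrt{\frac c{12}}\sum_x\leg{12}xe\left(\frac x{12c}\right)e\left(-\frac{(2j+1)\ell x}{2u}\right).\]
Each $x$ is prime to $u$, because $(u,D)=1$. Insert this in \eqref{K expand} and apply \eqref{geometric} with $\zeta=e(-\frac{\ell x}u)$. This proves Theorem~\ref{formulae}(a).

\subsection{Case \texorpdfstring{$(u,6c')=1$}{u prime to 6c'}}
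The number $(3k^2\pm k)/(2c')=\ell(3k\pm1)/2$ is an integer unless $\ell$ is odd and $c'$ is even. In that case it is half an odd integer, and all units modulo $c'$ are odd. Therefore
\begin{equation}\label{outer}
S(M_j,D';c')=S((6k\pm1)^2,D';c')=(-1)^{\ell+k}A_{c'}(n').
\end{equation}
Also $-\overline{24c'}M_j\equiv\ell(j-j_0)\Mod u$. So \eqref{K expand} and Lemma~\ref{S properties}(2) give
\[K=2i(-1)^\ell\ep_u\leg{2c'}uA_{c'}(n')\sum_{j=0}^{u-1}\frac ju\sum_{d\Mod u^*}\chi_u(d)\,e\left(\frac{\ell(j-j_0)\overline d-\overline{24c'}Dd}u\right).\]
If $u=p$ is a prime not dividing $D$, apply \eqref{Salie} and replace $z$ by $\ell z$. The congruence on $z$ becomes $j\equiv j_0-6k\overline Dz^2$, which proves Theorem~\ref{formulae}(c).

If $u$ is squarefree and $u|D$, the inner sum is the Gauss sum $\ep_u\sqrt u\,\chi_u(\ell(j-j_0))$. Dirichlet's class number formula, or symmetry when $\chi_u$ is even, gives $\Lambda(\chi_u)=-h_u=\chi_u(-1)h_u$. By \eqref{shift},
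\[\Lambda(\chi_u(\cdot-j_0))=\Lambda(\chi_u)-\sum_{x=1}^{j_0}\chi_u(-x)=-\chi_u(-1)H_u(j_0).\]
As $\ep_u^2=\chi_u(-1)$, this proves Theorem~\ref{formulae}(b).

\begin{proof}[Proof of (ii) of Theorem~\ref{main}]
Since $u|D$, we have $(u,6)=1$. A common prime factor of $u$ and $c'$ would give \eqref{L}, so $(u,c')=1$. Since $u^2D'\equiv D\Mod{24c'}$ and \eqref{L} fails, Lehmer's criterion gives $A_{c'}(n')\neq0$. Now use Theorem~\ref{formulae}(b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{class numbers}]
Put $w:=6k$, so that $4j_0+2\equiv w+\overline w\Mod p$. Replacing $w$ by $\overline w$ fixes $j_0$, and replacing $w$ by $-w$ sends $j_0$ to $p-1-j_0$. We also have $H_p(p-1-y)=-\chi_p(-1)H_p(y)$.

(a) Here $j_0\in\{0,\frac{p-1}2,p-1\}$ and $\chi_p$ is even, so $H_p(j_0)=0$.

(b) Here $w\equiv\pm3^{\pm1}$. By the symmetries above, we may take $j_0=\frac{p+1}3$ if $p\equiv2\Mod3$, and $j_0=\frac{p-4}3$ if $p\equiv1\Mod3$. The sum of $\chi_p(x)$ over $0<x<\frac p3$ equals $\frac12h(-3p)$ for $p\equiv1\Mod4$, and $\frac12(3-\chi_p(3))h(-p)$ for $p\equiv3\Mod4$ (see \cite{Berndt}). Hence
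\[H_p(j_0)=\begin{cases}\frac12h(-3p)-1,&p\equiv1\Mod4,\\h(-p)-1,&p\equiv7\Mod{12},\\1,&p\equiv11\Mod{12}.\end{cases}\]
The imaginary quadratic fields of class number one and two were determined by Heegner, Baker and Stark (see \cite{Stark1,Stark2}). From their lists, the first line vanishes exactly for $p=5,17,41,89$, and the second exactly for $p=7,19,43,67,163$.

(c) Write $k=pT+\kappa$ with $0\leq\kappa<p$. If $6k\equiv-1\Mod p$, then $\kappa=\frac{p-1}6$, and we put $t:=6T+1$. If $6k\equiv1\Mod p$, then $\kappa=\frac{5p+1}6$, and we put $t:=6T+5$. In these cases the sum at the cusp $0$ in \cite[\S1]{SunExact} is
\begin{equation}\label{S0 def}
S_{0\infty}^{(\ell)}(0,n,c',\mu_p;0)=(-1)^TS(t^2,D;c').
\end{equation}
Since $pt=6k\pm1$, Lemma~\ref{S properties}(1) gives $S(t^2,D;c')=S((6k\pm1)^2,D';c')$. By \eqref{outer} we obtain, for every $n$,
\begin{equation}\label{S0 value}
S_{0\infty}^{(\ell)}(0,n,c',\mu_p;0)=(-1)^{\ell+\kappa}A_{c'}(n').
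\end{equation}
On the other hand, $j_0\in\{0,p-1\}$, so $H_p(j_0)=-h(-p)$ and
\[e(-\tfrac18)S_{\infty\infty}^{(\ell)}(0,n,c,\mu_p)=-iK=2(-1)^\ell\chi_p(2k)h(-p)\sqrt p\,A_{c'}(n').\]
If $6k\equiv-1$, then $\kappa$ is odd and $\chi_p(2k)=\chi_p(-3)=1$. If $6k\equiv1$, then $\kappa$ is even and $\chi_p(2k)=-1$. In both cases (c) follows.
\end{proof}

\section{A criterion for every modulus}\label{Section criterion}

Let $p^s\|u$ with $s\geq1$. A \emph{block} is a coset of $p^{s-1}\Z$ in $\Z/p^s\Z$. For $X\subset\Z/p^s\Z$, let $W(X)$ be the space of complex functions on $\Z/p^s\Z$ which are supported on $X$ and have sum zero on every block. The space $W(\Z/p^s\Z)$ is spanned by the characters $j\mapsto e(bj/p^s)$ with $p\nmid b$.

We define a space $V_p$ of functions on $\Z/p^s\Z$ as follows.
\begin{enumerate}
\item[(V1)] If $p|6c'$, then $V_p:=W(X_p)$ with $X_p:=\Z/p^s\Z$.
\item[(V2)] If $p\nmid6c'$ and $p^{s-1}\nmid D$, then $V_p:=W(X_p)$ with
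\[X_p:=\{j:\ M_j\equiv Dz^2\Mod{p^s}\text{ for some $z$ prime to $p$}\}.\]
This set is a non-empty union of blocks.
\end{enumerate}
In the remaining cases, $p\nmid6c'$ and $D=p^{s-1}y$ with $y\in\Z$. The functions in $V_p$ are then supported on the block $\{j:p^{s-1}|M_j\}$, on which we use the coordinate $x:=M_j/p^{s-1}\Mod p$.
\begin{enumerate}
\item[(V3)] If $p\nmid y$ and $s$ is odd, then $V_p:=W(X_p)$, where $X_p$ consists of the $\frac{p+1}2$ points $x\equiv yz^2$, $z\in\Z$.
\item[(V4)] If $p\nmid y$ and $s$ is even, then $V_p$ is spanned by the functions $\chi_p(z^2-xy)-\chi_p(-xy)$, $z\in\Z$.
\item[(V5)] If $p|y$, then $V_p$ is spanned by $\chi_p(x)$ for odd $s$, and by $p\mathbf 1_{x\equiv0}-1$ for even $s$.
\end{enumerate}
In every case $V_p$ is spanned by explicit integer-valued functions of sum zero. A product $\prod_{p|u}v_p$ with $v_p\in V_p$ is a function on $\Z/u\Z$.

\begin{theorem}\label{criterion}
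For all $u$, $\ell$, $n$ and $c$, we have $K(\frac\ell u;n,c)=0$ if and only if either \eqref{L} holds or
\begin{equation}\label{tensor}
\Lambda\Big(\prod_{p|u}v_p\Big)=0\quad\text{for all choices of }v_p\in V_p.
\end{equation}
\end{theorem}

This includes the first assertion of Theorem~\ref{main}. To prove it, note that by Lemma~\ref{S properties}(3),
\[S(M_j,D;c)=\prod_{p^\alpha\|c}F_{p,n}(j),\qquad F_{p,n}(j):=\sum_{d\Mod{p^\alpha}^*}\omega_p(d)\,e\left(\frac{\overline{c_p}(m_j\overline d+nd)}{p^\alpha}\right).\]
If $p^s\|u$, where now $s\geq0$, then $k/p^\alpha$ has exact denominator $p^s$. So $F_{p,n}$ is a function on $\Z/p^s\Z$.

Consider the classes $\nu\Mod c$ such that $1-24\nu\equiv Dt^2\Mod{24c}$ for some $t$ prime to $6c$. They form a product set $\prod_{p|c}N_p$ with $N_p\subset\Z/p^\alpha\Z$. Let $E_p$ be the span of the functions $F_{p,\nu}$ with $\nu\in N_p$.

\begin{proposition}\label{local spaces}
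Let $p|c$. If $p$ is a prime as in \eqref{L}, then $E_p=0$. Otherwise $E_p=V_p$ if $p|u$, and $E_p=\C$ if $p\nmid u$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{criterion}]
By \eqref{K expand}, $K=0$ if and only if $\Lambda(\prod_pF_{p,n})=0$. By Lemma~\ref{S properties}(1), the Galois conjugates of this number are, up to sign, the numbers $\Lambda(\prod_pF_{p,\nu})$ with $\nu\in\prod_pN_p$. By multilinearity, they all vanish if and only if $\Lambda(\prod_{p|c}v_p)=0$ for all $v_p\in E_p$. Now apply Proposition~\ref{local spaces}.
\end{proof}

It remains to prove Proposition~\ref{local spaces}. For $p\geq5$, Lemma~\ref{S properties}(3) shows that, up to a non-zero constant,
\begin{equation}\label{F is T}
F_{p,\nu}(j)=T_\alpha^\psi(\lambda M_j,\lambda(1-24\nu)),\qquad\psi=\chi_p^\alpha,\quad\lambda=-\overline{24c_p}.
\end{equation}

\subsection{Case \texorpdfstring{$p|6c'$}{p divides 6c'}}
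By Fourier inversion in $\nu$, the functions $F_{p,\nu}$ with $\nu$ unrestricted have the same span as the functions $j\mapsto e(bjk/p^\alpha)$ with $p\nmid b$. This span is $W(\Z/p^s\Z)$ if $s\geq1$, and $\C$ if $s=0$. Call it the full space.

Let $p=2$ or $3$. Every integer congruent to $1$ modulo $24$ is the square of a $p$-adic unit. So $N_p=\Z/p^\alpha\Z$, and $E_p$ is the full space.

Let $p\geq5$ and $p|c'$, so that $M_j\equiv1\Mod p$. Suppose first that $\alpha\geq2$. By \eqref{T vanish}, $F_{p,\nu}=0$ unless $\chi_p(1-24\nu)=1$. If $\chi_p(D)\neq1$, this gives $E_p=0$. If $\chi_p(D)=1$, then $N_p$ contains every $\nu$ with $F_{p,\nu}\neq0$, so $E_p$ is the full space. Suppose next that $\alpha=1$. Then $s=0$, and \eqref{Salie}, with $x$ and $y$ interchanged, shows that $E_p=0$ exactly when $\chi_p(D)=-1$.

\subsection{Case \texorpdfstring{$p\nmid6c'$}{p does not divide 6c'}}
Here $\alpha=s\geq1$, and $j\mapsto M_j$ is a bijection of $\Z/p^s\Z$ which takes blocks to blocks. Let $\gamma\leq s-1$ be maximal with $p^\gamma|D$, and put $r:=s-\gamma$ and $y:=D/p^\gamma$. Apply \eqref{T vanish} and \eqref{T descend} to \eqref{F is T} $\gamma$ times. We find that the functions in $E_p$ vanish unless $p^\gamma|M_j$. In the coordinate $x=M_j/p^\gamma\Mod{p^r}$, the space $E_p$ is spanned by the functions $T_r^\psi(\lambda x,\lambda yt^2)$ with $p\nmid t$. After rescaling $d$ and $t$, it is spanned by
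\begin{equation}\label{spanning}
x\longmapsto T_r^\psi(x,yt^2),\qquad p\nmid t.
\end{equation}

Suppose that $r\geq2$, so that $p\nmid y$. By Fourier inversion, the functions $T_r^\psi(\cdot,y')$ with $y'$ unrestricted span all functions of $x$ with sum zero on each block. By \eqref{T vanish}, those in \eqref{spanning} are supported on $X_p$, and all the others vanish on $X_p$. Hence $E_p=W(X_p)$, as in (V2).

Suppose that $r=1$ and $p\nmid y$. By \eqref{Salie} and \eqref{Kloosterman}, the function \eqref{spanning} is a non-zero multiple of
\[\sum_{yz^2\equiv x}e\left(\frac{2tyz}p\right)\quad(s\text{ odd}),\qquad\sum_{z\Mod p}\chi_p(z^2-xy)\,e\left(\frac{2tz}p\right)\quad(s\text{ even}).\]
The non-trivial additive characters span the functions of $z$ with sum zero. This gives (V3) and (V4). Finally, if $p|y$, then \eqref{spanning} is a Gauss sum or a Ramanujan sum, which gives (V5). Proposition~\ref{local spaces} is proved.

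\section{Proof of (i) of Theorem~\ref{main}}\label{Section (i)}

Assume that $(u,D)=1$ and that \eqref{L} fails. Only (V1), (V2) and (V3) occur, so $V_p=W(X_p)$ for every $p|u$. Call $p$ \emph{quadratic} if (V3) occurs, that is, if $p\|u$ and $p\nmid6c'$.

For $p^s\|u$, put $u_p:=u/p^s$, and identify $j\in\Z/p^s\Z$ with the point $x_p:=\overline{u_p}j/p^s$ of the circle $\R/\Z$. Blocks become cosets of $\frac1p\Z/\Z$. Since $j/u\equiv\sum_px_p\Mod1$, we have
\[\Lambda\Big(\prod_pv_p\Big)=\sum_{(x_p)}\Big\{\sum_px_p\Big\}\prod_pv_p(x_p).\]
If $p$ is quadratic, then \eqref{j0 def} defines $j_0$ modulo $p$, and
\begin{equation}\label{Xp circle}
X_p=\frac{\overline{u_p}j_0}p+\left\{\frac{\beta_pz^2}p:z\in\Z\right\},\qquad\text{where }\chi_p(\beta_p)=\chi_p(-6kDu_p).
\end{equation}
We say that $5$ is \emph{exceptional} if it is a quadratic prime and $\chi_5(\beta_5)=1$. Then $X_5=\theta+\{-\frac15,0,\frac15\}$ with $\theta:=\overline{u_5}j_0/5$. By the \emph{gap} of a finite subset of $\R/\Z$ we mean the length of the longest arc in its complement.

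\begin{lemma}\label{gaps}
Let $p|u$, and suppose that $p\neq 5$ or that $5$ is not exceptional.
\begin{enumerate}
\item The gap of $X_p$ is at most $\frac25$, unless $p^s=2$ or $p=7$ is quadratic.
\item There is a strictly positive function $\rho_p$ on $X_p$ such that $\rho_p(x)e(x)$, extended by zero, lies in $V_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $p$ is not quadratic, then $X_p$ is a non-empty union of blocks. Its gap is at most $\frac1p$, and equals $2^{-s}$ for $p=2$. We may take $\rho_p=1$.

Let $p$ be quadratic, with gap $G/p$. By \eqref{Xp circle}, $\chi_p$ takes the value $-\chi_p(\beta_p)$ on $G-1$ consecutive integers. Write this run as $I+I'$, for intervals $I,I'$ of $\lfloor G/2\rfloor$ and $\lceil G/2\rceil$ integers. Vinogradov's bound
\[\Big|\sum_{x\in I}\sum_{x'\in I'}\chi_p(x+x')\Big|\leq\sqrt{p|I||I'|}\]
gives $G^2\leq4p+1$. Thus $G\leq\frac25p$ for $p\geq29$. For $p=5,7,11,13,17,19,23$, inspection gives $G\leq2,3,4,5,4,5,5$, respectively. This proves (1). It also shows that the gap is always less than $\frac12$. So $0$ is an interior point of the convex hull of the points $e(x)$, $x\in X_p$, which proves (2).
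\end{proof}

\subsection{Case where \texorpdfstring{$5$}{5} is not exceptional}
Take $v_p(x)=\rho_p(x)e(x)$ for every $p|u$. The product is $v(j)=\rho(j)e(j/u)$, where $\rho\geq0$ is non-zero at two or more points. Put $y_j:=(j+\frac12)/u\in(0,1)$. Since $v$ has sum zero,
\[\operatorname{Im}\left(e(\tfrac1{2u})\Lambda(v)\right)=\sum_{j=0}^{u-1}\rho(j)\,(y_j-\tfrac12)\sin(2\pi y_j).\]
The function $(y-\frac12)\sin(2\pi y)$ is negative on $(0,1)$ except at $y=\frac12$. Hence $\Lambda(v)\neq0$, and $K\neq0$ by Theorem~\ref{criterion}.

\subsection{Case where \texorpdfstring{$5$}{5} is exceptional}
If $u=5$, then $\Lambda$ is non-zero on the difference of two distinct point masses, so $K\neq0$. Let $u>5$, and define two subsets of $\R/\Z$ by
\[Z:=\theta+\sum_{p\neq5}X_p,\qquad J:=[-\tfrac15,\tfrac15).\]
We claim that
\begin{equation}\label{avoid}
K=0\quad\text{if and only if}\quad Z\cap J=\emptyset.
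\end{equation}
The space $V_5$ is spanned by $\mathbf 1_\theta-\mathbf 1_{\theta+1/5}$ and $\mathbf 1_{\theta-1/5}-\mathbf 1_\theta$. With $z=\theta+\sum_{p\neq5}x_p$, summing $\{\sum_p x_p\}$ over $x_5$ against these two functions gives
\[\{z\}-\{z+\tfrac15\}=\mathbf 1_{[-1/5,0)}(z)-\tfrac15,\qquad\{z-\tfrac15\}-\{z\}=\mathbf 1_{[0,1/5)}(z)-\tfrac15.\]
The constant $\frac15$ contributes nothing to $\Lambda$, since the other $v_p$ have sum zero. So \eqref{tensor} holds if $Z\cap J=\emptyset$. Conversely, let $v_5$ be the sum of the two functions, and let $v_p(x)=\rho_p(x)e(x)$ for $p\neq5$. Then
\[\operatorname{Re}\Big(e(\theta)\Lambda\Big(\prod_pv_p\Big)\Big)=\sum_{\substack{x_p\in X_p\ (p\neq5)\\z\in J}}\cos(2\pi z)\prod_{p\neq5}\rho_p(x_p).\]
This is positive if $Z$ meets $J$, which proves \eqref{avoid}.

If $Z\cap J=\emptyset$, then $Z$ has gap greater than $\frac25$, and so has each $X_p$ with $p\neq5$. By Lemma~\ref{gaps}, $u\in\{10,35,70\}$, and $7$ is quadratic if it divides $u$. For $u=70$, the set $Z$ is a translate of $\pm\frac1{14}\{0,1,2,4,7,8,9,11\}$, whose gap is $\frac3{14}$. So only $u=10$ and $u=35$ remain.

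In both cases $u_5\equiv2\Mod5$. By \eqref{Xp circle}, $5$ is exceptional if and only if $\chi_5(kD)=-1$. By \eqref{j0 def}, $j_0\equiv2\Mod5$ if and only if $k\equiv\pm2\Mod5$.

For $u=10$ we have $Z=\{\frac j{10}:j\equiv j_0\Mod5\}$. This set misses $J$ if and only if $j_0\equiv2\Mod5$. We obtain the conditions $k\equiv\pm2\Mod5$ and $\chi_5(D)=1$.

For $u=35$ we have
\[Z=\tfrac1{35}\left(j_0+\eta\{0,5,10,20\}\right),\qquad\eta:=\chi_7(\beta_7)=-\chi_7(kD).\]
This set misses $J$ if and only if it lies in $[\frac7{35},\frac{27}{35}]$, that is, if and only if $(j_0,\eta)=(7,1)$ or $(27,-1)$. Both values of $j_0$ are $2$ modulo $5$, so again $k\equiv\pm2\Mod5$ and $\chi_5(D)=1$. Modulo $7$, the first pair means $k\equiv-1$ and $\chi_7(D)=1$, and the second means $k\equiv1$ and $\chi_7(D)=1$. Part (i) is proved.

\section{Proof of (iii) of Theorem~\ref{main}}\label{Section (iii)}

If $u=5$ and $n\equiv4\Mod5$, then every sum vanishes, by \eqref{L} when $5|c'$ and by Theorem~\ref{formulae}(b) otherwise, as $j_0\in\{0,2,4\}$. Conversely, fix $u$, $\ell$ and $n\geq0$, and suppose that $K(\frac\ell u;n,c)=0$ for all multiples $c$ of $u$.

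Let $u^*$ be the largest divisor of $u$ prime to $6$, and let $w$ be a unit modulo $u^*$. The character $(\frac D\cdot)$ modulo $|D|$ is trivial for $n=0$ and odd for $n\geq1$. By Dirichlet's theorem there is therefore a prime $c'\nmid6uD$ with $(\frac D{c'})=1$ and $6c'\ell\equiv\pm w\Mod{u^*}$. Since $K$ is odd in $\ell$, we may assume that $6k\equiv w$. Condition \eqref{L} fails for this $c'$, so \eqref{tensor} holds.

For $p\geq5$ the space $V_p=V_p(w)$ depends on $c'$ and $\ell$ only through $w\Mod{p^s}$, because $M_j\equiv(w-1)^2-4wj$. Let $U_p$ be the sum of the spaces $V_p(w)$ over all units $w$. For $p=2,3$, let $U_p:=W(\Z/p^s\Z)$. By the Chinese Remainder Theorem and multilinearity, $\Lambda(\prod_pv_p)=0$ for all $v_p\in U_p$. Hence \eqref{shift} gives
\begin{equation}\label{short sums}
\sum_{j=0}^{\delta-1}\prod_{p|u}v_p(j)=0\quad\text{whenever $v_p$ and $v_p(\cdot+\delta)$ lie in $U_p$ for all $p|u$}.
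\end{equation}

Write $u=fg$, where $g$ is the product of the primes $p$ with $p\|u$ and $p|D$. We will show that \eqref{short sums} forces $u=g=5$. We need one lemma for each factor.

\begin{lemma}\label{primes of f}
If $p|f$, then $U_p\supset W(B_p)$ for some block $B_p$.
\end{lemma}

\begin{proof}
This is clear for $p=2,3$ and in case (V2). Two cases remain.

Suppose that $s\geq2$ and $D=p^{s-1}y$. Take $w=2+p^{s-1}z$. Then
\[M_j\equiv1-8j+p^{s-1}z(2-4j)\Mod{p^s}.\]
So $V_p(w)$ is supported on the block $B_p:=\{j:8j\equiv1\Mod{p^{s-1}}\}$. On this block $2-4j$ is a non-zero constant modulo $p$, so varying $z$ translates the coordinate $x$ by an arbitrary amount. By \eqref{spanning}, $U_p$ contains every translate of $x\mapsto T_1^\psi(x,y)$. This function has a non-zero Fourier coefficient at every non-zero frequency, so its translates span $W(B_p)$.

Suppose that $s=1$ and $p\nmid D$. Then $V_p(w)=W(X_p(w))$, where $X_p(w)$ is the set of $j$ for which $D(w^2-(4j+2)w+1)$ is a square or zero modulo $p$. These sets have $\frac{p+1}2$ elements, so any two of them meet. Hence $U_p=W(\bigcup_wX_p(w))$. Fix $j$. If the quadratic in $w$ has a root modulo $p$, then that root is a unit. If it has no root, then its Legendre symbol has sum $-1$, and so takes each sign at least twice. In both cases $j\in X_p(w)$ for some unit $w$. Thus $U_p=W(\Z/p\Z)$.
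\end{proof}

For $p|g$, case (V5) shows that $U_p$ is spanned by the functions $j\mapsto\chi_p(j-y)$ with $y$ in
\[Y_p:=\left\{(w-1)^2\,\overline{4w}:p\nmid w\right\}=\{y\Mod p:\chi_p(y(y+1))\neq-1\}.\]
This set has $\frac{p+1}2$ elements. Put $Y_p(\delta):=Y_p\cap(Y_p+\delta)$. In \eqref{short sums} we may take $v_p(j)=\chi_p(j-y_p)$ for any $y_p\in Y_p(\delta)$.

\begin{lemma}\label{primes of g}
Let $p\geq5$ be prime.
\begin{enumerate}
\item The set $Y_p(\delta)$ is never empty. It has at least two elements if $p\geq17$.
\item If $p\neq5,11$, the vectors $(\chi_p(-y),\chi_p(1-y))$ with $y\in Y_p(2)$ span $\C^2$.
\item The set $Y_p(2)$ has a non-zero element. So has $Y_p(1)$ if $p\geq7$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Q(y):=\chi_p(y(y+1))$, so that $\sum_yQ(y)=-1$. We have
\[\sum_yQ(y)Q(y-\delta)\geq-1-2\sqrt p.\]
This is Hasse's bound if $\delta\not\equiv0,\pm1$, and otherwise the sum is at least $-2$.

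(1) The first claim follows from $|Y_p|>\frac p2$. For $p\geq17$,
\[4|Y_p(\delta)|\geq\sum_y(1+Q(y))(1+Q(y-\delta))\geq p-3-2\sqrt p>4.\]

(2) If $\chi_p(2)=1$, then $0,1\in Y_p(2)$, which suffices. This covers $p=7$. If $\chi_p(2)=-1$, then $0,1\notin Y_p(2)$, and it suffices to show that $Q(y-1)$ takes both signs on $Y_p(2)$. For $p=13$, take $y=5$ and $y=7$. Let $p\geq 17$. We have
\begin{gather*}
\sum_yQ(y)Q(y-1)=-1-\chi_p(-1),\\
\sum_yQ(y)Q(y-1)Q(y-2)=-1-2\chi_p(-2).
\end{gather*}
So for $\eta=\pm1$,
\begin{align*}
\sum_y(1+Q(y))(1+\eta Q(y-1))(1+Q(y-2))&=p-2-4\eta+\sum_yQ(y)Q(y-2)\\
&\geq p-7-2\sqrt p>0.
\end{align*}
Hence some $y\in Y_p(2)$ has $Q(y-1)=\eta$.

(3) We have $2\in Y_5(2)$ and $6\in Y_{11}(2)$, and (2) covers the other primes. Since $1$, $25$ and $49$ are squares, $25\cdot\overline{24}$ lies in $Y_p(1)$.
\end{proof}

\subsection{Case where \texorpdfstring{$f$}{f} has a prime factor greater than \texorpdfstring{$3$}{3}}
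Let $P$ be the product of the primes dividing $f$, and put $R:=f/P$. The blocks of Lemma~\ref{primes of f} combine to a class $j_1+R\Z$ with $0\leq j_1<R$. For $(b,P)=1$, consider the function which equals $e(bm/P)$ at $j_1+mR$ and vanishes off this class. It is a product of elements of the spaces $W(B_p)$, and these spaces are stable under translation by $R$. So \eqref{short sums} with $\delta=\varphi(P)R$ gives
\[\sum_{m=0}^{\varphi(P)-1}e\left(\frac{bm}P\right)\prod_{p|g}\chi_p(j_1+mR-y_p)=0\]
for all such $b$ and all $y_p\in Y_p(\delta)$. This is a non-singular Vandermonde system. Hence the product over $p|g$ is zero for every $0\leq m<\varphi(P)$ and every choice of the $y_p$.

Fix $y_p$ for the primes $p\leq13$ dividing $g$. Each of the corresponding factors vanishes for at most one $m\in\{0,1,2,3,4\}$. If $5|P$, there are at most three such primes and $\varphi(P)\geq4$. If $5\nmid P$, there are at most four and $\varphi(P)\geq6$. So for some $m<\varphi(P)$ none of these factors vanishes. For the other $p|g$, Lemma~\ref{primes of g}(1) lets us choose $y_p\not\equiv j_1+mR$. The product is then non-zero, a contradiction.

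\subsection{Case where \texorpdfstring{$f$}{f} has no prime factor greater than \texorpdfstring{$3$}{3}}
Now we may take $\prod_{p|f}v_p(j)=e(j/f)$ for every $\delta$, and \eqref{short sums} becomes
\begin{equation}\label{last}
\sum_{j=0}^{\delta-1}e\left(\frac jf\right)\prod_{p|g}\chi_p(j-y_p)=0\qquad\text{for all }y_p\in Y_p(\delta).
\end{equation}
With $\delta=1$, Lemma~\ref{primes of g}(3) forces $5|g$. With $\delta=2$ and all $y_p\not\equiv0$, we see that $e(1/f)$ is real, so $f\leq2$.

Suppose that $g$ has a prime factor $p\neq5,11$. Take $\delta=2$ and fix non-zero values of $y$ at the other primes. Then \eqref{last} is a non-trivial linear relation satisfied by all the vectors in Lemma~\ref{primes of g}(2), which is impossible. Therefore $g\in\{5,55\}$ and $u\in\{5,10,55,110\}$.

The following choices make the left side of \eqref{last} equal to $-2$:
\begin{center}
\begin{tabular}{|c|c|c|c|}
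\hline
$u$&$\delta$&$y_5$&$y_{11}$\\
\hline
$10$&$2$&$2$&\\
$55$&$2$&$2$&$6$\\
$110$&$3$&$2$&$7$\\
\hline
\end{tabular}
\end{center}
Hence $u=g=5$. Then $5|D$, that is, $n\equiv4\Mod5$. This completes the proof of Theorem~\ref{main}.

\begin{thebibliography}{Sun24b}

\bibitem[And14]{Andersen} N. Andersen, \emph{Singular invariants and coefficients of weak harmonic Maass forms of weight $5/2$}, arXiv:1410.7349.

\bibitem[ASD54]{ASD} A. O. L. Atkin and P. Swinnerton-Dyer, \emph{Some properties of partitions}, Proc. London Math. Soc. (3) \textbf{4} (1954), 84--106.

\bibitem[Ber76]{Berndt} B. C. Berndt, \emph{Classical theorems on quadratic residues}, Enseign. Math. (2) \textbf{22} (1976), 261--304.

\bibitem[Bri09]{Bringmann} K. Bringmann, \emph{Asymptotics for rank partition functions}, Trans. Amer. Math. Soc. \textbf{361} (2009), 3483--3500.

\bibitem[Dys44]{Dyson} F. J. Dyson, \emph{Some guesses in the theory of partitions}, Eureka \textbf{8} (1944), 10--15.

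\bibitem[JSU26]{JSU} C. Jennings-Shaffer and A. K. Uncu, \emph{Agentic $q$-series and modular forms}, arXiv:2612.40125.

\bibitem[Kno70]{Knopp} M. I. Knopp, \emph{Modular functions in analytic number theory}, Markham, Chicago, 1970.

\bibitem[Leh38]{Lehmer} D. H. Lehmer, \emph{On the series for the partition function}, Trans. Amer. Math. Soc. \textbf{43} (1938), 271--295.

\bibitem[Rad73]{Rademacher} H. Rademacher, \emph{Topics in analytic number theory}, Springer, 1973.

\bibitem[Sal32]{Salie} H. Sali\'e, \emph{\"Uber die Kloostermanschen Summen $S(u,v;q)$}, Math. Z. \textbf{34} (1932), 91--109.

\bibitem[Sta67]{Stark1} H. M. Stark, \emph{A complete determination of the complex quadratic fields of class-number one}, Michigan Math. J. \textbf{14} (1967), 1--27.

\bibitem[Sta75]{Stark2} H. M. Stark, \emph{On complex quadratic fields with class-number two}, Math. Comp. \textbf{29} (1975), 289--302.

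\bibitem[Sun24a]{SunExact} Q. Sun, \emph{Exact formulae for ranks of partitions}, arXiv:2406.06294.

\bibitem[Sun24b]{SunVanish} Q. Sun, \emph{Vanishing properties of Kloosterman sums and Dyson's conjectures}, arXiv:2406.07469.

\bibitem[Whi56]{Whiteman} A. L. Whiteman, \emph{A sum connected with the series for the partition function}, Pacific J. Math. \textbf{6} (1956), 159--176.

\end{thebibliography}

\end{document}
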